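\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of metastability for Fej\'er monotone sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kohlenbach, Leu\c{s}tean and Nicolae
that, in a totally bounded metric space, a uniformly $(G,H)$-Fej\'er monotone
sequence with approximate $F$-points is Cauchy with an explicit rate of
metastability. The hypotheses and the rate are unchanged. The original proof
builds a recursive chain of approximate $F$-points for each counterfunction.
We use a single approximate $F$-point together with a greedy net of the
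sequence, which depends neither on the counterfunction nor on $F$. The Cauchy
property is obtained directly, without passing through metastability. The
argument also covers uniformly closed sets $F$ and quasi-Fej\'er monotone
sequences.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main quantitative theorem on Fej\'er
monotone sequences of Kohlenbach, Leu\c{s}tean and Nicolae
\cite[Theorem 5.1]{KLN}. A sequence $(x_n)$ in a metric space $X$ is Fej\'er
monotone with respect to $F\subseteq X$ if its distance to each point of $F$
is nonincreasing. Many iterations in optimization and fixed point theory have
this property. Even in compact spaces they need not have a computable rate of
convergence (see \cite{Neumann}). One therefore asks for a rate of
metastability in the terminology of Tao \cite{Tao}, that is, for a bound on
$N$, in terms of $k$ and the counterfunction $g$, in the statement
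\[
\forall k\in\N\ \forall g:\N\to\N\ \exists N\in\N\ \forall i,j\in[N,N+g(N)]\
\left(d(x_i,x_j)\le\frac1{k+1}\right).
\]

Starting from \cite{Koh05} and guided by proof mining \cite{Koh08}, the
authors of \cite{KLN} constructed such a rate $\Psi$. Its main inputs are a
modulus $\gamma$ of total boundedness, a modulus $\chi$ of uniform Fej\'er
monotonicity, and a bound $\Phi$ on the time that $(x_n)$ needs to visit a
given approximation of $F$. The rate is obtained by $P$ steps of a recursion
involving $\Phi$, $\chi$ and $g$, where $P$ is a suitable value of $\gamma$.

The proof in \cite{KLN} introduces the function $\varphi_F$ which gives the
exact first visiting times, and runs the recursion a second time with
$\varphi_F$ in place of $\Phi$. This produces a chain
$x_{n_0},\ldots,x_{n_P}$ depending on $g$. Three inductions show that both
recursions are monotone and that one dominates the other. One checks, for all
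$i<j$, that $x_{n_j}$ approximates $F$ well enough to control the interval
$[n_i,n_i+g(n_i)]$. Total boundedness, applied to the chain, then gives a close
pair to which the Fej\'er inequality applies. The Cauchy property is deduced
from metastability. Kohlenbach and Pinto follow the same steps for their
localized version \cite[Theorem 4.4]{KP}. The results of \cite{KLN} have also
been extended to general distance functions \cite{Pischke}, to continuous time
\cite{FP} and to random sequences \cite{NPP}. We compare our proof with those
in \cite{KLN,KP}, which are the simplest that we know of.

We apply total boundedness at the outset, to the sequence itself. Go through
the sequence and keep an index whenever its term is far from all terms kept so
far. At most $P$ indices are kept, and every term is close to a kept term
\emph{that does not come later}. One of the $P$ steps of the recursion for
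$\Psi$ passes over no kept index. An approximate $F$-point found by the end of
this step is then close to a term that was already there at its beginning, and
the index of that term is the required $N$.

Thus $\varphi_F$, the second recursion, its comparison with the first, and the
claim about all pairs of the chain are no longer needed. The argument also
gives more information. For every $g$, the number $N$ can be taken from one
fixed set of at most $P$ indices, and the largest of these indices witnesses
the Cauchy property. In particular, the qualitative result
\cite[Corollary 5.2]{KLN}, obtained there from the metastability analysis,
gets a direct proof.

The ingredients are elementary and not new. The greedy construction of a net
is folklore. It is known in clustering as the leader algorithm
\cite{Hartigan}, and a version that disregards the order of the points is used
in \cite[Proposition 2.4]{KLN} to compare two moduli of total boundedness.
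Looking for an interval in which nothing changes is the usual argument for
bounded monotone sequences (\cite[Proposition 2.27]{Koh08}, \cite{Tao}). The
estimate \eqref{trap} below, which unfolds the definitions of the moduli, is
the one used in \cite{KLN}. Our contribution is the observation that a net
chosen in the order of the sequence replaces the chain of approximate
$F$-points.

Section \ref{sec-def} contains the definitions. In Section \ref{sec-main} we
prove the theorem from these definitions alone and derive its version for
uniformly closed $F$. Section \ref{sec-quasi} adds summable errors.

\medskip\noindent
{\bf Notations:} We write $\N=\{0,1,2,\ldots\}$ and $\R_+=[0,\infty)$.
Intervals of indices consist of natural numbers.

\section{Total boundedness, approximate points and Fej\'er monotonicity}
\label{sec-def}

We use the notions of \cite{KLN}. Let $(X,d)$ be a metric space and $(x_n)$ a
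sequence in $X$. The first modulus goes back to Gerhardy \cite{Ger08}.

\begin{definition}
A function $\gamma:\N\to\N$ is a \emph{II-modulus of total boundedness} for
$X$ if, for all $k\in\N$ and all $y_0,\ldots,y_{\gamma(k)}\in X$, there are
$i<j\le\gamma(k)$ with $d(y_i,y_j)\le 1/(k+1)$.
\end{definition}

The set $F$ is given together with approximations
\[
X\supseteq AF_0\supseteq AF_1\supseteq\cdots,\qquad F=\bigcap_{k\in\N}AF_k .
\]

\begin{definition}
The sequence $(x_n)$ \emph{has approximate $F$-points} if each $AF_k$ contains
one of its terms. A nondecreasing function $\Phi:\N\to\N$ is an
\emph{approximate $F$-point bound} if for each $k$ there is $u\le\Phi(k)$ with
$x_u\in AF_k$.
\end{definition}

The monotonicity of $\Phi$ is a standing convention in \cite{KLN}; see also
Remark \ref{rem-monotone}.

Let $G,H:\R_+\to\R_+$ have a $G$-modulus $\alpha_G:\N\to\N$ and an $H$-modulus
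$\beta_H:\N\to\N$. This means that, for all $k\in\N$ and $a\in\R_+$,
\begin{align*}
a\le\frac1{\alpha_G(k)+1}\ &\Longrightarrow\ G(a)\le\frac1{k+1},\\
H(a)\le\frac1{\beta_H(k)+1}\ &\Longrightarrow\ a\le\frac1{k+1}.
\end{align*}

\begin{definition}
The sequence $(x_n)$ is \emph{uniformly $(G,H)$-Fej\'er monotone} w.r.t.\ $F$
with modulus $\chi:\N^3\to\N$ if, for all $n,m,r\in\N$, all
$p\in AF_{\chi(n,m,r)}$ and all $i\in[n,n+m]$,
\begin{equation}\label{fejer}
H(d(x_i,p))<G(d(x_n,p))+\frac1{r+1}.
\end{equation}
\end{definition}

The last notion is needed only for Theorem \ref{thm-closed}.

\begin{definition}
The set $F$ is \emph{uniformly closed} with moduli
$\delta_F,\omega_F:\N\to\N$ if, for each $k$, every point at distance at most
$1/(\omega_F(k)+1)$ from some point of $AF_{\delta_F(k)}$ belongs to $AF_k$.
\end{definition}

\section{Main quantitative results}\label{sec-main}

From now on $X$ has a II-modulus of total boundedness $\gamma$, and
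$G,H,\alpha_G,\beta_H$ are as above. For $g:\N\to\N$ we put
\[
\chi^M_g(n,r):=\max\{\chi(i,g(i),r)\mid i\le n\}.
\]

\begin{theorem}[{\cite[Theorem 5.1]{KLN}}]\label{thm-main}
Suppose that
\begin{enumerate}
\item $\chi$ is a modulus of uniform $(G,H)$-Fej\'er monotonicity of $(x_n)$
w.r.t.\ $F$;
\item $\Phi$ is an approximate $F$-point bound for $(x_n)$.
\end{enumerate}
Then $(x_n)$ is a Cauchy sequence, and for every $k\in\N$ and $g:\N\to\N$
there is $N\le\Psi(k,g,\Phi,\chi,\alpha_G,\beta_H,\gamma):=t_P$ such that
\[
\forall i,j\in[N,N+g(N)]\ \left(d(x_i,x_j)\le\frac1{k+1}\right).
\]
Here $r:=2\beta_H(2k+1)+1$, $P:=\gamma(\alpha_G(r))$ and
\[
t_0:=0,\qquad t_{l+1}:=\Phi\bigl(\chi^M_g(t_l,r)\bigr).
\]
\end{theorem}

The number $t_l$ is written $\Psi_0(l,k,g,\Phi,\chi,\beta_H)$ in \cite{KLN},
so this is exactly the rate given there.

\begin{proof}
Fix $k$ and put $\rho:=1/(\alpha_G(r)+1)$. For all $n,m\in\N$ and
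$p\in AF_{\chi(n,m,r)}$,
\begin{equation}\label{trap}
d(x_n,p)\le\rho\ \Longrightarrow\
\forall i\in[n,n+m]\ \left(d(x_i,p)\le\frac1{2k+2}\right),
\end{equation}
because \eqref{fejer} gives
$H(d(x_i,p))<\frac1{r+1}+\frac1{r+1}=\frac1{\beta_H(2k+1)+1}$. In this
situation any two of $x_n,\ldots,x_{n+m}$ are at distance at most $1/(k+1)$.

For $n=0,1,2,\ldots$ in turn, put $n$ into a set $S$ if and only if
$d(x_s,x_n)>\rho$ for all $s<n$ already in $S$. Then $0\in S$, and $|S|\le P$
by the definition of $\gamma$. By construction,
\begin{equation}\label{net}
\forall u\in\N\ \exists N\in S\
\bigl(N\le u\ \text{ and }\ d(x_N,x_u)\le\rho\bigr).
\end{equation}

\emph{The Cauchy property.} Given $m$, choose a term $p=x_u$ that lies in
$AF_{\chi(s,m,r)}$ for each of the finitely many $s\in S$, and take $N$ from
\eqref{net}. By \eqref{trap} with $n=N$, we have $d(x_i,x_j)\le1/(k+1)$
whenever $\max S\le i,j\le m$. As $m$ is arbitrary, this holds for all
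$i,j\ge\max S$.

\emph{The rate.} Since $t_0=0$ and $t\mapsto\Phi(\chi^M_g(t,r))$ is
nondecreasing, we have $t_0\le t_1\le\cdots$. The set $S\setminus\{0\}$ has
fewer than $P$ elements, so one of the $P$ disjoint, possibly empty, intervals
$(t_l,t_{l+1}]$, $l<P$, misses $S$. For this $l$ choose $u\le t_{l+1}$ with
$p:=x_u\in AF_{\chi^M_g(t_l,r)}$, and take $N$ from \eqref{net}. As $N\in S$
and $N\le t_{l+1}$, we have $N\le t_l\le t_P$. Hence
$p\in AF_{\chi(N,g(N),r)}$, and \eqref{trap} applies with $n=N$ and $m=g(N)$.
\end{proof}

\noindent
{\bf Corollary to the proof:} The set $S$ has at most $P$ elements and is
determined by $(x_n)$ and $\rho$ alone. For every $g$, it contains a point of
metastability $N\le t_{P-1}$. Moreover, $d(x_i,x_j)\le1/(k+1)$ for all
$i,j\ge\max S$.

\medskip

The bound $t_{P-1}$ can also be read off from the proof in \cite{KLN}; compare
\cite[Theorem 4.4]{KP}. The $P$ candidates for $N$ found in those proofs
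depend on $g$, on $\chi$ and on the sets $AF_k$.

\begin{remark}\label{rem-monotone}
The formula for $\Psi$ remains valid if $\Phi$ is not monotone. Indeed,
$\Phi_*(k):=\min\{\Phi(k')\mid k'\ge k\}$ is a nondecreasing approximate
$F$-point bound with $\Phi_*\le\Phi$. By induction on $l$, the number $t_l$
formed with $\Phi_*$ is at most the one formed with $\Phi$.
\end{remark}

The version for uniformly closed sets follows as in \cite{KLN}.

\begin{theorem}[{\cite[Theorem 5.3]{KLN}}]\label{thm-closed}
In the situation of Theorem \ref{thm-main}, let $F$ be uniformly closed with
moduli $\delta_F,\omega_F$. Given $k$ and $g$, put
\[
k_0:=\max\left\{k,\left\lceil\frac{\omega_F(k)-1}2\right\rceil\right\},\qquad
\chi'(n,m,r):=\max\{\delta_F(k),\chi(n,m,r)\}.
\]
Then there is $N\le\Psi(k_0,g,\Phi,\chi',\alpha_G,\beta_H,\gamma)$ such that
\[
\forall i,j\in[N,N+g(N)]\
\left(d(x_i,x_j)\le\frac1{k+1}\ \text{ and }\ x_i\in AF_k\right).
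\]
\end{theorem}

\begin{proof}
Since $\chi'\ge\chi$ is again a modulus, the preceding proof applies to $k_0$
and $\chi'$. It gives $N$ and a point $p\in AF_{\delta_F(k)}$ such that
$d(x_i,p)\le1/(2k_0+2)$ for all $i\in[N,N+g(N)]$. Both assertions follow,
because $2k_0+2\ge\max\{2k+2,\omega_F(k)+1\}$.
\end{proof}

We end the section with a discrete variant of the example of monotone
sequences in \cite[Section 5]{KLN}. It shows that the bound $t_{P-1}$ can be
attained.

\begin{example}\rm
Let $P\ge1$ and give $X=\{0,\ldots,P-1\}$ the discrete metric, so that we may
take $\gamma\equiv P$. Let $G,H,\alpha_G,\beta_H,\Phi$ be identity maps, let
$\chi(n,m,r):=n+m$, and let $g\ge1$ be nondecreasing. Then
$t_{l+1}=t_l+g(t_l)$. Put
\[
x_n:=\max\{l<P\mid t_l\le n\},\qquad AF_n:=\{p\in X\mid p\ge x_n\}.
\]
Clearly $x_n\in AF_n$. If $p\in AF_{n+m}$, then either $d(x_n,p)=1$ or
$x_n=\cdots=x_{n+m}=p$, so \eqref{fejer} holds. If $t_l\le N<t_{l+1}$ with
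$l<P-1$, then $N+g(N)\ge t_{l+1}$ and hence $d(x_N,x_{N+g(N)})=1$. For
$k\ge1$, the least point of metastability is therefore $t_{P-1}$.
\end{example}

\section{Quasi-Fej\'er monotone sequences}\label{sec-quasi}

Summable errors are handled by starting the net later. Let $(\varepsilon_n)$
be a sequence in $\R_+$, and let $\xi:\N\to\N$ satisfy
$\sum_{n\ge\xi(r)}\varepsilon_n<1/(r+1)$ for all $r$.

\begin{definition}
The sequence $(x_n)$ is \emph{uniformly quasi-$(G,H)$-Fej\'er monotone}
w.r.t.\ $F$ with modulus $\chi$ if, for all $n,m,r\in\N$, all
$p\in AF_{\chi(n,m,r)}$ and all $i\in[n,n+m]$,
\[
H(d(x_i,p))<G(d(x_n,p))+\sum_{j=n}^{n+m-1}\varepsilon_j+\frac1{r+1}.
\]
A function $\widehat\Phi:\N^2\to\N$, nondecreasing in both arguments, is a
\emph{$\liminf$-bound} w.r.t.\ $F$ if for all $k,n$ there is
$u\in[n,\widehat\Phi(k,n)]$ with $x_u\in AF_k$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.4]{KLN}}]
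Suppose that
\begin{enumerate}
\item $\chi$ is a modulus of uniform quasi-$(G,H)$-Fej\'er monotonicity of
$(x_n)$ w.r.t.\ $F$;
\item $\widehat\Phi$ is a $\liminf$-bound for $(x_n)$ w.r.t.\ $F$.
\end{enumerate}
Then the conclusions of Theorem \ref{thm-main} hold with the bound $t_P$,
where now $r:=4\beta_H(2k+1)+3$, $P:=\gamma(\alpha_G(r))+1$ and
\[
t_0:=0,\qquad t_{l+1}:=\widehat\Phi\bigl(\chi^M_g(t_l,r),\xi(r)\bigr).
\]
\end{theorem}

\begin{proof}
Put $\rho:=1/(\alpha_G(r)+1)$. Implication \eqref{trap} holds for
$n\ge\xi(r)$, since its premise now gives
$H(d(x_i,p))<3/(r+1)<1/(\beta_H(2k+1)+1)$. Construct $S$ as before, but from
the indices $n\ge\xi(r)$ only. Then $|S|<P$, and \eqref{net} holds for all
$u\ge\xi(r)$. The last two paragraphs of the proof of Theorem \ref{thm-main}
now apply, with the index $u\ge\xi(r)$ supplied by $\widehat\Phi$.
\end{proof}

\end{document}
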